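# A one-page proof of Lange's formula for the Minkowski coefficients of associahedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polytope with the normal fan of a Hohlweg–Lange associahedron is a signed Minkowski sum of faces of the standard simplex. Lange proved that each coefficient is either zero or an alternating sum of four right-hand sides. We prove this theorem in full by expanding one product. The four terms are the solutions of a pair of inclusions, and no cancellations need to be tracked.

## 1. Previous work and what is new

Every generalised permutahedron in $\mathbb R^n$ is uniquely a signed Minkowski sum $\sum_I y_I\Delta_I$, where $\Delta_I=\operatorname{conv}\{e_k:k\in I\}$. The coefficients are the Möbius transform of the tight right-hand sides (Ardila–Benedetti–Doker [1]; see also [2, 9]). Thus $y_I$ is in general a sum of $2^{|I|}$ terms. For the associahedra of Hohlweg and Lange [3], the following is known.

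* **Lange** [4, Theorem 4.2] reduced this sum to four terms, for every polytope with the normal fan of such an associahedron. His proof tracks cancellations for six classes of diagonals. It then treats fourteen degenerate configurations, the non-nested sets, and $I=[n]$ separately [4, §§6–7]. For the standard right-hand sides he deduced a product formula [4, Theorem 4.3].
* **Lange and Pilaud** [5, §4, Theorem 27] gave a short proof of the closed formula for the standard right-hand sides. They start from the formula and verify that its sums over subsets are the tight right-hand sides. Their theorem concerns this particular realisation of the fan. Pilaud [8] extended the approach to signed tree associahedra.
* **Padrol, Pilaud and Ritter** [7] give another route to arbitrary realisations of the fan. They show that the rays of its type cone are shard polytopes, identify these with translated matroid polytopes of series-parallel graphs, and decompose them into simplices using beta invariants.

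What is new here is the proof of the four-term formula for arbitrary right-hand sides. It has three steps.

1. Each tight right-hand side is a sum over the chords of a path in a polygon.
2. The condition that a given chord lies on the path is a product of factors $t_k$ and $1-t_k$.
3. A given monomial occurs in at most four of these products.

Step 1 is Lange's Proposition 3.8, which we reprove in a few lines using the monotone paths of Reading [10]. Reading a Möbius transform as the coefficient list of a multilinear polynomial is classical; see [6]. Our contribution is Steps 2 and 3, which replace §§6–7 of [4].

Compared with [5], the argument derives the formula rather than verifying it, and it does no arithmetic with the right-hand sides. It therefore covers all realisations at once, and the product formula follows by substitution (Section 4). Compared with [7], it needs no description of the type cone, no auxiliary polytopes and no matroid theory. No result of [4] is used.

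## 2. The theorem

### The polygon

Let $n\ge2$ and $[n]=\{1,\dots,n\}$. Fix a partition $[n]=D\sqcup U$ with $1,n\in D$, and put $\overline D=D\cup\{0,n+1\}$. All closed intervals $[i,j]$ and open intervals $(i,j)$ are taken inside $[n]$. For $x\in\mathbb R^n$, write $x(J)=\sum_{k\in J}x_k$.

Draw a convex polygon with vertices $0,1,\dots,n+1$ from left to right, with $D$ on the lower boundary and $U$ on the upper boundary. A *chord* $ij$, where $0\le i<j\le n+1$, is either a side or a diagonal. For $0\le i\le j\le n+1$ define

$$
R_{ij}=\bigl(D\cap(i,j)\bigr)\ \cup\ \bigl([1,i]\text{ if }i\in U\bigr)\ \cup\ \bigl([j,n]\text{ if }j\in U\bigr).\tag{1}
$$

For a chord, this union is disjoint. It consists of the vertices in $[n]$ strictly below the line $ij$, together with the endpoints that lie in $U$. Lower sides give $\varnothing$ and upper sides give $[n]$. Also, $R_{kk}=\varnothing$ for $k\in D$ and $R_{kk}=[n]$ for $k\in U$.

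### The polytopes

Put $f(r)=r(r+1)/2$. The Hohlweg–Lange associahedron is

$$
\mathsf{As}=\{x\in\mathbb R^n:\ x([n])=f(n),\ \ x(R_{ij})\ge f(|R_{ij}|)\text{ for every diagonal }ij\}.
$$

We take as given only the construction on which the statement of Lange's theorem rests ([3]; see also [5, §§1, 3]). Namely, each of these inequalities defines a facet, the facets of pairwise non-crossing diagonals have a common vertex, and the normal fan of $\mathsf{As}$ coarsens the braid fan.

Let $P\subset\mathbb R^n$ be any polytope whose normal fan equals or coarsens that of $\mathsf{As}$. Then $x([n])$ is constant on $P$. Put

$$
z(J)=\min_{x\in P}x(J),\qquad z_{ij}=z(R_{ij}).
$$

Linear functionals with a common minimiser on $\mathsf{As}$ lie in one inner normal cone, so they also have a common minimiser on $P$. Sides give functionals that are constant on $P$. Hence:

> **(F)** For any set of pairwise non-crossing chords, some $x\in P$ satisfies $x(R_{ij})=z_{ij}$ for every chord $ij$ in the set.

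### The coefficients

The *Minkowski coefficients* of $P$ are the numbers $y_I$ satisfying

$$
z(J)=\sum_{I\subseteq J}y_I\qquad\text{for all }J\subseteq[n].\tag{2}
$$

They exist and are unique by induction on $|J|$, and $y_\varnothing=0$.

We recall why (2) is equivalent to $P=\sum_{I\ne\varnothing}y_I\Delta_I$, with negative terms moved to the left [1, Proposition 2.3]. Write $h_P(w)=\min_{x\in P}\langle w,x\rangle$. The Minkowski identity says that $h_P=\sum y_Ih_{\Delta_I}$. Both sides are linear on each cone of the braid fan, so it suffices to compare them at the indicator vectors $\mathbf 1_J$. There $h_{\Delta_I}(\mathbf 1_J)$ is $1$ if $I\subseteq J$ and $0$ otherwise, which gives (2).

### Statement

For a non-empty set $I\subseteq[n]$, put

$$
\gamma=\min I,\qquad \Gamma=\max I,\qquad a=\max\{k\in\overline D:k<\gamma\},\qquad b=\min\{k\in\overline D:k>\Gamma\}.
$$

Call $I$ *nested* if $D\cap(\gamma,\Gamma)\subseteq I$.

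**Theorem** (Lange [4, Theorem 4.2]). *For every non-empty $I\subseteq[n]$,*

$$
y_I=\begin{cases}(-1)^{|I\cap U|}\,\bigl(z_{ab}-z_{a\Gamma}-z_{\gamma b}+z_{\gamma\Gamma}\bigr)&\text{if $I$ is nested},\\[2pt] 0&\text{otherwise.}\end{cases}
$$

*Comparison with Lange's notation.* Formula (1) agrees with his sets $R_\delta$, including his conventions for non-proper and degenerate diagonals. His number $v$ counts the gaps between consecutive elements of $\overline D\setminus I$ that meet $I$. So $v=1$ exactly when $I$ is nested. In that case his diagonals $\delta_1,\delta_2,\delta_3,\delta_4$ are $ab$, $a\Gamma$, $\gamma b$, $\gamma\Gamma$. Finally, $R_{ab}=I\cap D$ for nested $I$, so his sign $(-1)^{|I\setminus R_{\delta_1}|}$ is ours.

## 3. Proof

### Step 1: a path computes $z(J)$

Given $J\subseteq[n]$, join the vertices

$$
\{0,n+1\}\cup(D\setminus J)\cup(U\cap J)
$$

from left to right. Let $\pi(J)$ be the set of chords of this path. For every $x\in\mathbb R^n$,

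$$
\sum_{ij\in\pi(J)}x(R_{ij})=x(J)+|J\cap U|\,x([n]).\tag{3}
$$

Indeed, the parts $D\cap(i,j)$ in (1) partition $D\cap J$. Each $u\in U\cap J$ ends one chord and starts the next, so it contributes $x([u,n])+x([1,u])=x_u+x([n])$.

The chords of a left-to-right path do not cross. By (F), one point of $P$ minimises all the terms on the left of (3) simultaneously. Minimising (3) over $P$ therefore gives

$$
z(J)=\sum_{ij\in\pi(J)}z_{ij}-|J\cap U|\,z([n]).\tag{4}
$$

### Step 2: expand a product

Let $t_k=1$ if $k\in J$ and $t_k=0$ otherwise, and put $t^I=\prod_{k\in I}t_k$. Then (2) reads $z(J)=\sum_I y_It^I$.

A chord $ij$ lies in $\pi(J)$ exactly when the path visits $i$ and $j$ and no vertex in between. By the definition of the path, this says that

$$
J\cap[i,j]=B_{ij},\qquad\text{where }B_{ij}=\bigl(D\cap(i,j)\bigr)\cup\bigl(U\cap\{i,j\}\bigr).
$$

So (4) becomes

$$
z(J)=\sum_{i<j}z_{ij}\prod_{k\in B_{ij}}t_k\prod_{k\in[i,j]\setminus B_{ij}}(1-t_k)\;-\;\sum_{k=1}^n z_{kk}\,t_k,\tag{5}
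$$

where we used $z_{kk}=z([n])$ for $k\in U$ and $z_{kk}=0$ for $k\in D$. Multiply out. By the uniqueness in (2), the coefficient of $t^I$ is $y_I$:

$$
y_I=\sum_{\substack{i<j\\ B_{ij}\subseteq I\subseteq[i,j]}}(-1)^{|I\setminus B_{ij}|}\,z_{ij}\;-\;\begin{cases}z_{kk}&\text{if }I=\{k\},\\0&\text{otherwise.}\end{cases}\tag{6}
$$

### Step 3: solve $B_{ij}\subseteq I\subseteq[i,j]$

The second inclusion says that $i\le\gamma$ and $\Gamma\le j$. Given this, the first inclusion is equivalent to the following three conditions.

* $B_{ij}$ has no element smaller than $\gamma$. Either $i=\gamma$, or else $i\notin U$ and $D\cap(i,\gamma)=\varnothing$. That is, $i\in\{a,\gamma\}$.
* $B_{ij}$ has no element larger than $\Gamma$. Symmetrically, this means $j\in\{\Gamma,b\}$.
* The set $B_{ij}\cap(\gamma,\Gamma)=D\cap(\gamma,\Gamma)$ is contained in $I$. That is, $I$ is nested.

If $I$ is not nested, then the sum in (6) is empty and $I$ is not a singleton. So $y_I=0$.

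If $I$ is nested, the sum runs over $ab$, $a\Gamma$, $\gamma b$ and, provided $\gamma<\Gamma$, also $\gamma\Gamma$. Since $B_{ab}=I\cap D$, the sign of $z_{ab}$ is $\varepsilon=(-1)^{|I\cap U|}$. Moving the left end of a chord from $a$ to $\gamma$ changes $B_{ij}$ by exactly one element: $\gamma$ is removed if $\gamma\in D$ and added if $\gamma\in U$. The same holds for moving the right end from $b$ to $\Gamma$. The four signs are therefore $\varepsilon,-\varepsilon,-\varepsilon,\varepsilon$, as claimed.

If $\gamma=\Gamma=k$, the fourth term comes instead from the last term of (6). Indeed $-z_{kk}=\varepsilon z_{kk}$, because $\varepsilon=-1$ for $k\in U$ and $z_{kk}=0$ for $k\in D$. $\qquad\blacksquare$

## 4. The product formula

Lange's second theorem follows by substitution, as in [4]. We include the computation for completeness. For nested $I$, put

$$
K_\gamma=\begin{cases}\gamma&\text{if }\gamma\in U,\\-1&\text{if }\gamma\in D,\end{cases}\qquad\quad
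K_\Gamma=\begin{cases}n+1-\Gamma&\text{if }\Gamma\in U,\\-1&\text{if }\Gamma\in D.\end{cases}
$$

These are Lange's signed lengths of the boundary paths from $a$ to $\gamma$ avoiding $b$, and from $b$ to $\Gamma$ avoiding $a$. For instance, the first path is a single side if $\gamma\in D$, and it has vertex set $\{0,1,\dots,\gamma\}$ if $\gamma\in U$.

**Corollary** ([4, Theorem 4.3 and Corollary 4.5]). *Let $P=\mathsf{As}$ and let $I$ be nested. Then*

$$
y_I=\begin{cases}n+1-K_\gamma K_\Gamma&\text{if }I=\{u\}\subseteq U,\\[2pt](-1)^{|I\cap U|}K_\gamma K_\Gamma&\text{otherwise.}\end{cases}
$$

*This number is zero exactly when $n=3$ and $I=U=\{2\}$.*

*Proof.* Here $z_{ij}=f(|R_{ij}|)$ for all $i\le j$. We use the identity

$$
f(r)-f(r+p)-f(r+q)+f(r+p+q)=pq.\tag{7}
$$

Suppose $\gamma<\Gamma$ and put $r=|R_{ab}|$. By (1), the sets $R_{\gamma b}$, $R_{a\Gamma}$, $R_{\gamma\Gamma}$ have sizes $r+K_\gamma$, $r+K_\Gamma$, $r+K_\gamma+K_\Gamma$. The Theorem and (7) give the formula, and the value is non-zero.

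If $I=\{d\}\subseteq D$, then $R_{ab}=\{d\}$ and the other three sets are empty. So $y_I=1=K_\gamma K_\Gamma$.

If $I=\{u\}\subseteq U$, the four sets are $\varnothing$, $[u,n]$, $[1,u]$ and $[n]$. Hence

$$
y_I=f(n+1-u)+f(u)-f(n)=n+1-u(n+1-u)=1-(u-1)(n-u).
$$

This is the stated value, and it vanishes exactly when $u=2$ and $n=3$. $\qquad\blacksquare$

**Example.** Take $n=3$, $U=\{2\}$ and $P=\mathsf{As}$, and write $\bar t_k=1-t_k$. The chords with $z_{ij}\neq0$ are $02,03,04,12,14,23,24$. Listing them in this order, (5) reads

$$
\begin{aligned}
z(J)&=6t_1t_2+t_1\bar t_2\bar t_3+3t_1\bar t_2t_3+3\bar t_1t_2+\bar t_1\bar t_2t_3+3t_2\bar t_3+6t_2t_3-6t_2\\
&=t_1+t_3+2t_1t_2+t_1t_3+2t_2t_3-t_1t_2t_3 .
\end{aligned}
$$

Thus $\mathsf{As}=\Delta_1+\Delta_3+2\Delta_{12}+\Delta_{13}+2\Delta_{23}-\Delta_{123}$, as in the introduction of [4].
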